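\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\B{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{\bf Survival of a Brownian particle among subdiffusive traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Brownian particle in $\R^d$, $d\ge3$, is killed by a Poisson system of traps which perform continuous time random walks with mean square displacement of order $t^\gamma$, $0<\gamma<1$. We show that it survives up to time $t$ with probability $\exp(-\Theta(t^\theta))$, where $\theta=d/(d+2)$ for $\gamma\le 2/(d+2)$, $\theta=1-2(1-\gamma)/d$ for $2/(d+2)\le\gamma\le2/d$, and $\theta=1-2(1-\gamma)/(2+d(1-\gamma))$ for $\gamma\ge 2/d$. Away from the two transition points we also find the leading constant. This settles the case left open by Yuste, Oshanin, Lindenberg, B\'enichou and Klafter in 2008. For Brownian traps of small diffusivity $\nu$ we show that the exponential decay rate is asymptotic to an explicit multiple of $\nu^{2/d}$. The main tool is the isoperimetric inequality of Peres and Sousi for Wiener sausages with time-dependent sets.
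\newline\newline
\emph{Keywords and phrases.} Trapping reaction, continuous time random walk, Wiener sausage, rearrangement inequality, large deviations.
\newline
MSC 2020 \emph{subject classifications.} Primary 60K37, 60J65; Secondary 60F10, 60K50, 26D15.
\end{abstract}

\section{Introduction}

Let $(X(s))_{s\ge0}$ be a standard Brownian motion in $\R^d$. Place traps at the points of a Poisson process of intensity $\lambda$, and displace them by independent copies of a process $(Y(s))_{s\ge0}$. Let $S(t)$ be the probability that $X$ stays at distance at least $r$ from every trap up to time $t$. Write $|A|$ for Lebesgue measure and $\B(x,r)$ for an open ball. Averaging over the traps gives
\begin{equation}\label{eq:S}
S(t)=\E\,e^{-\lambda V_{[0,t]}(X)},\qquad\text{where}\quad
V_I(f)=\E\Big|\bigcup_{s\in I}\B(f(s)-Y(s),r)\Big|.
\end{equation}

For immobile traps, Donsker and Varadhan \cite{DV} proved that $-\log S(t)$ is asymptotic to a multiple of $t^{d/(d+2)}$. For diffusing traps it is of order $\sqrt t$, $t/\log t$ and $t$ when $d=1$, $d=2$ and $d\ge3$ respectively. See Bramson and Lebowitz \cite{BL}, Bray and Blythe \cite{BB}, and Drewitz, G\"artner, Ram\'irez and Sun \cite{DGRS}.

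Between these cases lie subdiffusive traps, modelled by continuous time random walks with mean square displacement of order $t^\gamma$. Yuste, Oshanin, Lindenberg, B\'enichou and Klafter \cite{YOLBK} derived upper and lower bounds on $S(t)$ by physical arguments. Their bounds give the same decay law when $\gamma\le2/(d+2)$, and also when $d\le2$. For $d\ge3$ and $\gamma>2/(d+2)$ the bounds disagree, and the decay law was left undetermined. Our main result determines it.

From now on $d\ge3$. Let $\xi$ be a standard Brownian motion and let $\tau_0,\tau_1,\dots$ be i.i.d.\ positive waiting times independent of $\xi$. Put $T_k=\tau_0+\dots+\tau_{k-1}$ and
\[
Y(s)=\sigma\xi(k)\quad\text{for } s\in[T_k,T_{k+1}),
\]
where $\sigma>0$. We call $[T_k,T_{k+1})$ the $k$th \emph{wait}. We assume that, for some $\gamma\in(0,1)$,
\begin{equation}\label{eq:u}
\sum_{k\ge1}\P(T_k\in ds)=u(s)\,ds,\qquad u(s)\sim\frac{s^{\gamma-1}}{\Gamma(\gamma)}\quad\text{as }s\to\infty .
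\end{equation}
For the usual Mittag-Leffler waiting times, $\E e^{-x\tau_0}=(1+x^\gamma)^{-1}$, this holds with equality. Any other constant in \eqref{eq:u} can be removed by Brownian scaling.

Let $\omega$ be the volume of the unit ball and $\mu$ the first Dirichlet eigenvalue of $-\frac12\Delta$ in it. Let $\kappa_1=\frac12d(d-2)\omega$ be its Newtonian capacity, and put $\kappa=\kappa_1r^{d-2}$. For $b>0$ define
\begin{gather*}
\cE_1(b)=\min_{\rho>0}\big\{\mu\rho^{-2}+b\,\omega\rho^d\big\},\qquad
\cE_2(b)=\min_{\rho>0}\big\{\mu\rho^{-2}+b\,\kappa_1\rho^{d-2}\big\},\\
\cE_3(b)=\inf\Big\{\tfrac12\|\nabla\phi\|_2^2+b\int(\kappa\phi^2)^\gamma:\ \phi\in H^1(\R^d),\ \|\phi\|_2=1\Big\}.
\end{gather*}
The last quantity is positive by the H\"older and Sobolev inequalities.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and assume \eqref{eq:u}. As $t\to\infty$ the following hold.
\begin{enumerate}
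\item[(i)] If $\gamma<\frac2{d+2}$, then $-\log S(t)\sim\cE_1(\lambda)\,t^{d/(d+2)}$.
\item[(ii)] If $\frac2{d+2}<\gamma<\frac2d$, then
\[
-\log S(t)\sim\frac1\theta\,\cE_2\Big(\frac{\lambda\sigma^2}{\Gamma(\gamma)}\Big)\,t^\theta,\qquad\theta=1-\frac{2(1-\gamma)}d .
\]
\item[(iii)] If $\frac2d<\gamma<1$, then
\[
-\log S(t)\sim\frac1\theta\,\cE_3\Big(\frac{\lambda}{\Gamma(\gamma)}\Big)\,t^\theta,\qquad\theta=1-\frac{2(1-\gamma)}{2+d(1-\gamma)} .
\]
\item[(iv)] If $\gamma=\frac2{d+2}$ or $\gamma=\frac2d$, then $-\log S(t)$ lies between two positive multiples of $t^{1-2(1-\gamma)/d}$.
\end{enumerate}
\end{theorem}

The same method applies to ordinary Brownian traps when they are slow.

\begin{theorem}\label{thm:slow}
Let $d\ge3$ and $Y=\sqrt\nu\,\xi$. Then $\Lambda(\nu)=-\lim_{t\to\infty}t^{-1}\log S(t)$ exists, and
\[
\Lambda(\nu)\sim\cE_2(\lambda)\,\nu^{2/d}\quad\text{as }\nu\to0 .
\]
\end{theorem}

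\begin{remark}
The classical lower bound on $S(t)$ keeps the particle in a ball that no trap visits. For $\gamma>2/(d+2)$ this costs $t^{1-2(1-\gamma)/d}$. The classical upper bound is the Pascal principle \cite{MOBC}, which freezes the particle and gives only $t^\gamma$. Chen and Sun \cite{CS} proved a lattice version of this principle for subdiffusive traps; see also the survey \cite{ADS}. By Theorem~\ref{thm:main}, the first strategy has the right exponent up to $\gamma=2/d$, and beyond that point neither bound does. Part (i) confirms the prediction of \cite{YOLBK}.
\end{remark}

\begin{remark}
Here is the reason for the transition at $\gamma=2/d$. The particle needs time $R^d$ to sweep out a region of diameter $R$. A trap crosses this region in $R^2$ jumps, and the longest of the corresponding waits lasts about $R^{2/\gamma}$. If $\gamma<2/d$, nearly every trap that enters is hit, and the cost is a capacity. If $\gamma>2/d$, most traps cross without being hit, and only the rare long waits must be paid for.
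\end{remark}

\begin{remark}
In Theorem~\ref{thm:slow}, the Pascal principle and Jensen's inequality give only $\lambda\kappa\nu\le\Lambda(\nu)\le\lambda\kappa(1+\nu)$. The upper bound is the Smoluchowski rate. Corrections to that rate for mobile traps were studied heuristically in the chemical physics literature, for instance in \cite{BMS}. We claim the proof, not the heuristic balance between confinement and capacity.
\end{remark}

The difficulty is that the particle may explore a region of any shape, and that this region may change while a trap passes through. Peres and Sousi \cite{PS} showed that the expected volume of a Wiener sausage decreases when arbitrary time-dependent sets are replaced by centered balls. We apply their inequality with the trap as the moving point, and with the sets that \emph{the particle} sweeps out while the trap waits. Combined with an energy estimate, it gives the following additive bound.

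\begin{proposition}\label{prop:key}
There are nondecreasing functions $g_m:[0,\infty)\to[0,\infty)$, $m>0$, with the following properties. If $0\le s_1<\dots<s_n$ satisfy $s_{i+1}-s_i\ge m$, and $D_1,\dots,D_n\subset\R^d$ are bounded open sets, then
\begin{equation}\label{eq:key}
\E\Big|\bigcup_{i=1}^n(\xi(s_i)+D_i)\Big|\ge\sum_{i=1}^ng_m(|D_i|).
\end{equation}
Moreover, with $C=C(d)$,
\begin{align}
g_m(v)&\ge\frac v{1+Cv^{2/d}/m},\label{eq:small}\\
g_m(\omega\rho^d)&\ge(1-o(1))\,m\,\kappa_1\rho^{d-2}\quad\text{as }\rho^2/m\to\infty.\label{eq:large}
\end{align}
\end{proposition}

We prove Proposition~\ref{prop:key} in Section~\ref{sec:rearr} and the two theorems in Section~\ref{sec:proof}. Section~\ref{sec:ld} contains the large deviation lemmas used there, and Section~\ref{sec:end} lists some questions.

\section{Rearrangement and proof of Proposition~\ref{prop:key}}\label{sec:rearr}

The following inequality is proved in \cite{PS} by moving to a large sphere. There the complement of a cap is again a cap, so the rearrangement inequality of Burchard and Schmuckenschl\"ager \cite{BS} applies to the probability of avoiding the sets.

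\begin{theorem}[{\cite[Theorem 1.1]{PS}}]\label{thm:PS}
Let $(D_s)_{s\ge0}$ be open sets in $\R^d$. Let $B_s$ be the open ball about $0$ with $|B_s|=|D_s|$, which is empty if $D_s$ is empty. Then for every $t$,
\[
\E\Big|\bigcup_{s\le t}(\xi(s)+D_s)\Big|\ge\E\Big|\bigcup_{s\le t}(\xi(s)+B_s)\Big|.
\]
\end{theorem}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:key}}]
Let $P_s=e^{s\Delta/2}$ and define
\[
g_m(v)=\inf\big\{\langle f,(1-P_m)f\rangle:\ f\in L^2(\R^d),\ f=1\text{ on the centered ball of volume }v\big\}.
\]
This is nondecreasing in $v$. Apply Theorem~\ref{thm:PS} with $D_i$ at time $s_i$ and the empty set at all other times. It then suffices to prove \eqref{eq:key} for centered balls $B_i$.

For these we use a discrete form of the energy identity for the heat equation. Put $f_0=0$ and
\[
f_i(x)=\P\big(x+\xi(s_j)-\xi(s_i)\in B_j\text{ for some }j\le i\big).
\]
The left side of \eqref{eq:key} equals $\int f_n$. Let $Q_i=P_{s_i-s_{i-1}}$ for $i\ge2$ and $Q_1=P_m$. Then $f_i=1$ on $B_i$ and $f_i=Q_if_{i-1}$ off $B_i$. Hence
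\[
\int f_i-\int f_{i-1}=\int(f_i-Q_if_{i-1})=\langle f_i,f_i-Q_if_{i-1}\rangle .
\]
As quadratic forms $0\le Q_i\le P_m$, so
\[
2\langle f_i,Q_if_{i-1}\rangle\le\langle f_i,P_mf_i\rangle+\langle f_{i-1},P_mf_{i-1}\rangle .
\]
Summing over $i$ gives $\int f_n\ge\sum_i\langle f_i,(1-P_m)f_i\rangle$, which proves \eqref{eq:key}.

Now let $v=\omega\rho^d$, and let $h$ be a bounded probability density on $\B(0,\rho)$. Every admissible $f$ has $\langle f,h\rangle=1$. Use the Cauchy--Schwarz inequality on the Fourier side, together with $(1-e^{-a})^{-1}\le1+a^{-1}$, to get
\[
\frac1{g_m(v)}\le\|h\|_2^2+\frac1m\big\langle h,(-\tfrac12\Delta)^{-1}h\big\rangle .
\]
Taking $h$ uniform on the ball gives \eqref{eq:small}. Next take $h$ uniform on the shell $(1-\eta)\rho<\|x\|<\rho$. The potential of the uniform probability measure on a sphere of radius $a$ is at most $(\kappa_1a^{d-2})^{-1}$. Therefore
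\[
\frac{m\rho^{d-2}}{g_m(v)}\le\frac m{\eta\,\omega\rho^2}+\frac1{\kappa_1(1-\eta)^{d-2}} .
\]
Since $\eta$ is arbitrary, \eqref{eq:large} follows.
\end{proof}

For a time interval $I$ we write $W(I)=\bigcup_{s\in I}\B(X(s),r)$, and $W(\ell)=W([0,\ell])$.

\begin{lemma}\label{lem:select}
Suppose that, using only the waiting times and independent extra randomness, we select finitely many waits whose indices differ by at least $m$. Suppose also that inside each selected wait we choose an interval $I\subset[0,t]$. Then for every continuous path $X$,
\[
V_{[0,t]}(X)\ge\E\sum_Ig_{\sigma^2m}(|W(I)|),
\]
where the expectation is over the selection.
\end{lemma}

\begin{proof}[\textbf{Proof}]
If $I$ lies in the $k$th wait, the union in \eqref{eq:S} contains $W(I)-\sigma\xi(k)$. Condition on the selection and apply \eqref{eq:key} at the times $\sigma^2k$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:slow}}\label{sec:proof}

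By Karamata's Tauberian theorem \cite{BGT}, assumption \eqref{eq:u} implies
\begin{equation}\label{eq:tail}
1-\E e^{-x\tau_0}\sim x^\gamma\quad(x\to0),\qquad\P(\tau_0>s)\sim\frac{s^{-\gamma}}{\Gamma(1-\gamma)}\quad(s\to\infty).
\end{equation}
We also use the theorem of Kesten, Spitzer and Whitman (see \cite{Spitzer}):
\begin{equation}\label{eq:KSW}
|W(\ell)|/\ell\to\kappa\quad\text{in probability and in mean, as }\ell\to\infty.
\end{equation}

Let $N(I)$ be the number of jumps of $Y$ during $I$. When $\gamma>2/(d+2)$ we put
\[
D=\min\{d,\,2+d(1-\gamma)\},\qquad R=t^{(1-\gamma)/D},\qquad b(y)=\frac{\lambda y^{\gamma-1}}{\Gamma(\gamma)} .
\]
Then $t^\theta=t/R^2$, and $R^{d+2}\le t^{1-c}$ for some $c>0$. Also $\lambda u(yt)\sim b(y)R^{-D}$, uniformly for $y$ in compact subsets of $(0,1]$. By scaling, $\cE_2$ and $\cE_3$ are homogeneous of degree $2/D$ in cases (ii) and (iii) respectively. So these two statements say that
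\begin{equation}\label{eq:goal}
-\frac{R^2}t\log S(t)\to
\begin{cases}
\int_0^1\cE_2(\sigma^2b(y))\,dy&\text{in case (ii)},\\[2pt]
\int_0^1\cE_3(b(y))\,dy&\text{in case (iii)}.
\end{cases}
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}: lower bounds on $S(t)$}]
The quantity $V_I(X)$ is subadditive in $I$ and depends only on the increments of $X$ in $I$. So for any partition of $[0,t]$ into intervals,
\begin{equation}\label{eq:blocks}
S(t)\ge\prod_I\E\,e^{-\lambda V_I(X)} .
\end{equation}

\emph{The case $\gamma\le2/d$.} With probability at least $e^{-\mu|I|/a^2}$, the particle stays within distance $a$ of its initial position throughout $I$. On this event $V_I(X)$ is at most the expected volume of a Wiener sausage of radius $a+r$ and independent duration $\sigma^2N(I)$.

Fix $\eta>0$. By \eqref{eq:KSW} and continuity at time $0$, the sausage of radius $1$ and duration $s$ has expected volume at most $(1+\eta)\omega+C_\eta s$, and also at most $C_\eta+(1+\eta)\kappa_1s$. Scaling gives
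\begin{align}
-\log\E e^{-\lambda V_I}&\le\frac{\mu|I|}{a^2}+(1+\eta)\lambda\omega(a+r)^d+C'_\eta(a+r)^{d-2}\,\E N(I),\label{eq:ball1}\\
-\log\E e^{-\lambda V_I}&\le\frac{\mu|I|}{a^2}+C'_\eta(a+r)^d+(1+\eta)\lambda\sigma^2\kappa_1(a+r)^{d-2}\,\E N(I).\label{eq:ball2}
\end{align}
Use \eqref{eq:ball1} with $I=[0,t]$ and $a=\rho\,t^{1/(d+2)}$. Its last term is $o(t^{d/(d+2)})$ if $\gamma<2/(d+2)$, and $O(t^{d/(d+2)})$ if $\gamma=2/(d+2)$. This gives the required bound in both cases.

For $2/(d+2)<\gamma\le2/d$, divide $[0,t]$ into $n$ equal intervals. Let $\bar b_i$ be the average of $b$ over $[i/n,(i+1)/n]$. The $i$th interval $I$ satisfies
\begin{equation}\label{eq:NI}
\lambda\,\E N(I)\sim\bar b_i\,|I|\,R^{-D}.
\end{equation}
Use \eqref{eq:blocks} and \eqref{eq:ball2} with $a=\rho_iR$, and optimize over each $\rho_i$. Since $R^d=o(t/R^2)$, the limit superior in \eqref{eq:goal} is at most $n^{-1}\sum_{i<n}\cE_2(\sigma^2\bar b_i)$. This sum tends to the stated integral as $n\to\infty$.

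\emph{The case $\gamma>2/d$.} In the definition of $\cE_3$ it is enough to consider normalized functions of the form
\[
\phi=\psi+c\,e^{-\sqrt{1+\|x\|^2}},\qquad 0\le\psi\in C_c^\infty,\quad c>0.
\]
Fix such a $\phi$ and put $\phi_R=R^{-d/2}\phi(\cdot/R)$. Let $\Q$ be the law of the stationary diffusion with generator $\frac12\Delta+\nabla\log\phi_R\cdot\nabla$. Its invariant density is $\phi_R^2$ and its drift is $O(1/R)$. Since $V_I$ is translation invariant, we may start the Brownian motion from the density $\phi_R^2$. Girsanov's formula and Jensen's inequality then give
\begin{equation}\label{eq:entropy}
-\log\E e^{-\lambda V_I}\le\frac{|I|}{2R^2}\|\nabla\phi\|_2^2+\lambda\E_\Q V_I .
\end{equation}
Let $v(\ell)=\E_\Q|W(\ell)|$. Summing over the wait in progress at the start of $I$ and the waits that begin in $I$, we get
\begin{equation}\label{eq:waits}
\E_\Q V_I\le v(t)+\E N(I)\,\E v(\tau_0).
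\end{equation}

To bound $v$, fix $\eta>0$. Choose $e\in C_c^\infty$ with $0\le e\le1$, $e=1$ near $\overline{\B(0,r)}$, and $\frac12\|\nabla e\|_2^2\le(1+\eta)\kappa$. For $x\in\R^d$ let
\[
f=1-e(\cdot-x),\qquad \alpha=\int f^2\phi_R^2,\qquad \beta=\frac12\int\|\nabla f\|^2\phi_R^2 .
\]
Uniformly in $x$, we have $1-\alpha\le C\phi_R^2(x)$ and $\beta\le(1+\eta)\kappa\,e^{C/R}\phi_R^2(x)$. Let $-H$ be the generator of the diffusion killed on $\overline{\B(x,r)}$, acting on $L^2(\phi_R^2)$. Since $0\le f\le1$, Jensen's inequality for the spectral measure of $f$ gives
\[
\Q(x\notin W(\ell))\ge\langle f,e^{-\ell H}f\rangle_{L^2(\phi_R^2)}\ge\alpha e^{-\ell\beta/\alpha}.
\]
Integrating over $x$ we obtain, for large $R$ and all $\ell$,
\[
v(\ell)\le C+\int\big(1-e^{-(1+2\eta)\kappa\ell\phi_R^2}\big).
\]
As $\phi$ decays exponentially, $v(t)\le CR^d(\log t)^d=o(t/R^2)$. By \eqref{eq:tail},
\[
\E v(\tau_0)\le(1+2\eta+o(1))\,R^{d(1-\gamma)}\int(\kappa\phi^2)^\gamma .
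\]
Combine this with \eqref{eq:blocks} and \eqref{eq:NI}--\eqref{eq:waits}, optimizing over $\phi$ separately in each of the $n$ intervals. The limit superior in \eqref{eq:goal} is at most $n^{-1}\sum_{i<n}\cE_3(\bar b_i)$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}: upper bounds on $S(t)$}]
Fix a small $\delta>0$.

\emph{The case $\gamma\le2/(d+2)$.} Divide $[0,t]$ into $n$ intervals of length $\ell=t/n$. Consider one of them, $I=[s,s+\ell]$, with $s\ge\delta t$. The renewal property at the first jump in $I$ gives
\[
\P(N(I)\ge1)\le\frac{\E N([s,s+2\ell])}{\E N([0,\ell])}\le C(\delta n)^{\gamma-1}
\]
for large $t$. Choose $n\ge1/\delta$ so that the right side is less than $\delta$. If there is no jump in $I$, the union in \eqref{eq:S} contains a translate of $W(I)$. So $V_{[0,t]}(X)\ge(1-\delta)|W(I)|$ for each of these intervals, and there are at least $(1-2\delta)n$ of them. Averaging over them and using independence,
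\[
S(t)\le\Big(\E\,e^{-(1-\delta)\lambda|W(t/n)|/n}\Big)^{(1-2\delta)n}.
\]
The theorem of \cite{DV} states that $-\log\E e^{-a|W(\ell)|}\sim\cE_1(a)\ell^{d/(d+2)}$ for each $a>0$. Since $\cE_1$ is homogeneous of degree $2/(d+2)$, the powers of $n$ cancel. Letting $\delta\to0$ gives the required bound.

\emph{The case $2/(d+2)<\gamma<2/d$.} Let $K$ be a large constant, $\ell=KR^d$ and $I_j=[j\ell,(j+1)\ell]$. Call a wait long if it exceeds $2\ell$. This has probability of order $R^{-d\gamma}$. Since $d\gamma<2$, we can choose integers $m,m'$ with
\[
R^{d\gamma}\ll m'\ll m\ll R^2 .
\]
Let $M=m+m'$ and let $\Theta$ be uniform on $\{1,\dots,M\}$. For each $k\ge1$ with $k\equiv\Theta\pmod M$, select the first long wait among those numbered $k,\dots,k+m'-1$, if there is one. Selected indices differ by at least $m$. A selected wait that begins in $[(j-1)\ell,j\ell)$ contains $I_j$.

We count these waits. The first long wait from index $k$ onwards begins at time $T_k+\Delta_k$. The delay $\Delta_k$ is independent of $T_k$, and by \eqref{eq:tail}
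\[
\E\Delta_k=\frac{\E[\tau_0;\tau_0\le2\ell]}{\P(\tau_0>2\ell)}=O(\ell)=o(t).
\]
The event that this wait has index less than $k+m'$ is also independent of $T_k$, and its probability tends to $1$. Hence the expected number of selected waits beginning in $[(j-1)\ell,j\ell)$ is at least $(1-o(1))\ell u(j\ell)/M$, uniformly over $I_j\subset[\delta t,t]$. By Lemma~\ref{lem:select}, for every path $X$,
\begin{equation}\label{eq:opaque}
\lambda V_{[0,t]}(X)\ge(1-o(1))\sum_{I_j\subset[\delta t,t]}\frac{K\,b(j\ell/t)}{m}\,g_{\sigma^2m}(|W(I_j)|).
\end{equation}
The volumes $|W(I_j)|$ are independent. Apply Lemma~\ref{lem:one} to each of them, with $\sigma^2m$ in place of $m$. For $K$ large we get
\[
-\log S(t)\ge KR^{d-2}\sum_{I_j\subset[\delta t,t]}\big(\cE_2(\sigma^2b(j\ell/t))-2\delta\big).
\]
This is $t/R^2$ times a Riemann sum. Letting $t\to\infty$ and then $\delta\to0$ proves (ii).

\emph{The case $\gamma=2/d$.} Repeat the last argument with $m=m'=\lceil R^2\rceil$. A long wait now occurs among $m'$ given ones with probability bounded away from zero. So \eqref{eq:opaque} holds with a constant $c=c(K)>0$ in place of $1-o(1)$. By \eqref{eq:small}, $g_{\sigma^2m}(\omega R^d)\ge cR^d$. Together with \eqref{eq:crude} below, this shows that each $I_j$ contributes a factor at most $e^{-cR^{d-2}}+e^{-R^{d-2}}$. There are of order $t/R^d$ such factors, which completes the proof of (iv).

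\emph{The case $\gamma>2/d$.} Fix $\epsilon>0$, $A\ge1$ and an integer $L$. Put $\ell=\epsilon R^d$ and $I_{j,k}=[j\ell,(j+k)\ell]$. Since $d\gamma>2$, we can choose an integer $m$ with $R^2\ll m\ll R^{d\gamma}$. Select a wait if its length lies in $(2\ell,(L+2)\ell]$ and none of the next $m$ waits is longer than $2\ell$. The second condition is independent of the start and length of the wait, and its probability tends to $1$. Selected indices differ by more than $m$.

A wait that begins in $[(j-1)\ell,j\ell)$ and has length in $((k+1)\ell,(k+2)\ell]$ contains $I_{j,k}$. For $1\le k\le L$ and $I_{j,k}\subset[\delta t,t]$, the expected number of selected waits of this kind is $(1+o(1))\ell u(j\ell)R^{-d\gamma}w_k$, where
\begin{equation}\label{eq:w}
w_k=\int_{(k+1)\epsilon}^{(k+2)\epsilon}\frac{\gamma s^{-\gamma-1}}{\Gamma(1-\gamma)}\,ds .
\end{equation}
By \eqref{eq:small} and monotonicity, $g_{\sigma^2m}(v)\ge(1-o(1))\min\{v,A^dR^d\}$ uniformly in $v$. Since $D=2+d(1-\gamma)$, Lemma~\ref{lem:select} gives
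\begin{equation}\label{eq:transp}
\lambda V_{[0,t]}(X)\ge(1-o(1))\,\epsilon R^{d-2}\sum_{k=1}^Lw_k\sum_{I_{j,k}\subset[\delta t,t]}b(j\ell/t)\min\{R^{-d}|W(I_{j,k})|,A^d\}.
\end{equation}

Take a partition $\delta=y_0<\dots<y_n=1$ and numbers $0<b_i<b(y_i)$. Fix an integer $J>2L$. Cut each $[y_{i-1}t,y_it]$ into grid intervals of length $J\ell$, and drop from \eqref{eq:transp} every $I_{j,k}$ not contained in one of them. Different intervals give independent contributions, and Lemma~\ref{lem:many} applies to each. Therefore
\[
\liminf_{t\to\infty}-\frac{R^2}t\log S(t)\ge\Big(1-\frac{2L}J\Big)\sum_{i=1}^n(y_i-y_{i-1})\big(\cE_G(b_i)-CA^{-2}\big),
\]
with $\cE_G$ defined in \eqref{eq:G}. Let $J,A\to\infty$. Then let $\epsilon\to0$ with $L=\lceil\epsilon^{-2}\rceil$, using Lemma~\ref{lem:G}. Finally let $b_i\uparrow b(y_i)$, refine the partition, and let $\delta\to0$. This proves (iii).
\end{proof}

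\begin{proof}[\textbf{Proof of Theorem~\ref{thm:slow}}]
As in \eqref{eq:blocks}, $S(t+t')\ge S(t)S(t')$, so the limit $\Lambda(\nu)$ exists. Put $R=\nu^{-1/d}$. Confining the particle to a ball of radius $\rho R$ and using \eqref{eq:KSW} gives
\[
\Lambda(\nu)\le\mu(\rho R)^{-2}+\lambda\nu\kappa_1(\rho R+r)^{d-2}.
\]
Hence $\limsup_{\nu\to0}R^2\Lambda(\nu)\le\cE_2(\lambda)$.

For the converse, fix $\delta>0$, an integer $M\ge2$ and a large $K$. Let $\ell=KR^d$ and $I_j=[j\ell,(j+1)\ell]$. Keep the intervals whose indices lie in a given residue class modulo $M$, and condition on the increments of $Y$ inside them. Between consecutive kept intervals, $Y$ makes independent Gaussian displacements of variance $m=(M-1)K$ per coordinate. Apply Proposition~\ref{prop:key} and average over the residue classes to get
\[
V_{[0,t]}(X)\ge\frac1M\sum_{I_j\subset[0,t]}\E_Y\,g_m(|W_j|),\qquad W_j=\bigcup_{s\in I_j}\B(X(s)-Y(s),r).
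\]
By Jensen's inequality, moving $\E_Y$ outside the exponential in \eqref{eq:S} gives an upper bound on $S(t)$. Under the joint law of $X$ and $Y$ the volumes $|W_j|$ are independent and distributed as $|W((1+\nu)\ell)|$, which is at least $|W(\ell)|$. Since $\lambda/M=\lambda(1-1/M)K/m$, Lemma~\ref{lem:one} gives
\[
R^2\Lambda(\nu)\ge\cE_2(\lambda(1-1/M))-\delta
\]
for all small $\nu$. Let $\delta\to0$ and $M\to\infty$.
\end{proof}

\section{Large deviations for the sausage of the particle}\label{sec:ld}

Van den Berg, Bolthausen and den Hollander \cite[Theorem 1]{BBH} proved that for $d\ge3$ and $\beta>0$,
\begin{equation}\label{eq:BBH}
\lim_{\ell\to\infty}\ell^{-(d-2)/d}\log\P(|W(\ell)|\le\beta\ell)=-\mathcal I(\beta).
\end{equation}
Here $\mathcal I(\beta)$ is the infimum of $\frac12\|\nabla\phi\|_2^2$ over $\phi\in H^1(\R^d)$ with $\|\phi\|_2=1$ and $\int(1-e^{-\kappa\phi^2})\le\beta$.

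\begin{lemma}\label{lem:one}
Let $\delta>0$ and let $\mathcal K\subset(0,\infty)$ be compact. For every sufficiently large $K$ the following holds. If $m=m(R)=o(R^2)$, then for all large $R$ and all $b\in\mathcal K$,
\[
\E\exp\Big(-\frac{bK}m\,g_m(|W(KR^d)|)\Big)\le\exp\big(-KR^{d-2}(\cE_2(b)-\delta)\big).
\]
Moreover, for all large $R$,
\begin{equation}\label{eq:crude}
\P(|W(KR^d)|\le\omega R^d)\le e^{-R^{d-2}} .
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof}]
We first recall why $\liminf_{\beta\to0}\beta^{2/d}\mathcal I(\beta)\ge\mu\omega^{2/d}$, as shown in \cite{BBH}. For admissible $\phi$ and $h>0$, let $\psi=(|\phi|-h)^+$ and $\beta'=\beta/(1-e^{-\kappa h^2})$. Then $|\{\psi>0\}|\le\beta'$ and $\||\phi|-\psi\|_2^2\le h^2\beta'$. Apply the Faber--Krahn inequality to $\psi$, then let $\beta\to0$ and $h\to\infty$.

Now take $\beta=\omega\rho^d/K$ in \eqref{eq:BBH}. For fixed $\rho,\eta>0$, all large $K$, and then all large $R$,
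\[
\P\big(|W(KR^d)|\le\omega(\rho R)^d\big)\le\exp\big(-(1-\eta)KR^{d-2}\mu\rho^{-2}\big).
\]
This gives \eqref{eq:crude}. On the complementary event, \eqref{eq:large} gives
\[
g_m(|W(KR^d)|)/m\ge(1-\eta)\kappa_1(\rho R)^{d-2}.
\]
Choose $\rho_1<\dots<\rho_n$ with $\rho_{i+1}\le(1+\eta)\rho_i$, such that $\mu\rho_1^{-2}$ and $b\kappa_1\rho_n^{d-2}$ both exceed $\cE_2(b)$ for all $b\in\mathcal K$. Split the expectation according to the position of $|W(KR^d)|$ among the numbers $\omega(\rho_iR)^d$. Each of the $n+1$ terms is at most
\[
\exp\big(-(1-\eta)(1+\eta)^{-2}KR^{d-2}\cE_2(b)\big).
\]
Taking $\eta$ small completes the proof.
\end{proof}

With $w_k$ as in \eqref{eq:w}, define
\begin{equation}\label{eq:G}
G(x)=\sum_{k=1}^Lw_k(1-e^{-\kappa k\epsilon x}),\qquad
\cE_G(b)=\inf_{\|\phi\|_2=1}\Big\{\tfrac12\|\nabla\phi\|_2^2+b\int_{\R^d}G(\phi^2)\Big\}.
\end{equation}
The function $G$ is smooth, increasing and concave on $[0,\infty)$, and $G(0)=0$.

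\begin{lemma}\label{lem:G}
If $\epsilon\to0$ and $L=\lceil\epsilon^{-2}\rceil$, then $\cE_G(b)\to\cE_3(b)$ for each $b>0$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
We have
\[
(\kappa x)^\gamma=\int_0^\infty(1-e^{-\kappa sx})\frac{\gamma s^{-\gamma-1}}{\Gamma(1-\gamma)}\,ds .
\]
Hence $G(x)\le(\kappa x)^\gamma$, and $G(x)\to(\kappa x)^\gamma$ locally uniformly. In particular $\cE_G\le\cE_3$.

Let $\phi\ge0$ come within $\epsilon$ of the infimum $\cE_G(b)$. Fix $0<h<H$ and put $\psi=(\phi-h)^+$. By concavity of $G$, for small $\epsilon$,
\[
\|\phi-\psi\|_2^2\le\frac{h^2}{G(h^2)}\int G(\phi^2)\le Ch^{2-2\gamma}.
\]
Treating the sets $\{h<\phi\le H\}$ and $\{\phi>H\}$ separately,
\[
\int(\kappa\psi^2)^\gamma\le(1+o(1))\int G(\phi^2)+\kappa^\gamma H^{2\gamma-2}.
\]
Since $\|\psi\|_2\le1$, it follows that
\[
\|\psi\|_2^2\,\cE_3(b)\le\tfrac12\|\nabla\psi\|_2^2+b\int(\kappa\psi^2)^\gamma\le\cE_G(b)+o(1)+b\kappa^\gamma H^{2\gamma-2}.
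\]
Let $\epsilon\to0$, then $h\to0$ and $H\to\infty$.
\end{proof}

The last lemma concerns overlapping time intervals, which \eqref{eq:BBH} does not cover. Projecting onto a torus and conditioning on a skeleton of the path are ideas from \cite{BBH}.

\begin{lemma}\label{lem:many}
Fix $\epsilon,b>0$, $A\ge1$ and integers $L\ge1$, $J>2L$. Let $I_{j,k}=[j\epsilon R^d,(j+k)\epsilon R^d]$ and
\[
F=\epsilon b\sum_{k=1}^Lw_k\sum_{j=0}^{J-k}\min\{R^{-d}|W(I_{j,k})|,A^d\}.
\]
Then, with a constant $C$ depending only on $d$,
\[
\limsup_{R\to\infty}R^{2-d}\log\E\,e^{-R^{d-2}F}\le-\epsilon(J-2L)\big(\cE_G(b)-CA^{-2}\big).
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
Put $n=R^{d-2}$. Divide space by $R$ and time by $R^2$, and keep the notation $X$ and $I_{j,k}$ for the rescaled objects. The sausage now has radius $r/R$, and each \emph{slot} $I_{j,1}$ has length $\epsilon n$. Let $\T=\R^d/A\mathbb Z^d$. Each minimum in $F$ is at least the volume of the projection of the corresponding sausage to $\T$.

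Fix a small $h>0$ and cut each slot into \emph{steps} $[ih,(i+1)h]$. To make them fit we change $h$ by a factor $1+o(1)$, which affects none of the estimates. Constants $C'$ below do not depend on $n$, on $h$, or on the parameter $\delta$ of Step 2.

\emph{Step 1: conditioning.} The \emph{core} of step $i$ is $[ih+h^2,(i+1)h-h^2]$. If the sausage of the core has volume at most $2\kappa h/n$ and diameter less than $A$, let $C_i$ be its projection to $\T$. Otherwise let $C_i=\emptyset$. Then
\[
F\ge F':=\epsilon b\sum_{k=1}^Lw_k\sum_{j=0}^{J-k}\Big|\bigcup_{\text{steps $i$ in }I_{j,k}}C_i\Big| .
\]
Let $\alpha_i$ and $\alpha_i'$ be the increments of $X$ over the parts of step $i$ before and after its core. Let $\cG$ be generated by all the sums $\alpha_i+\alpha_i'$ and all increments within cores. The vectors $Z_i=(\alpha_i-\alpha_i')/2$ are i.i.d.\ Gaussian, with variance $h^2/2$ per coordinate, and are independent of $\cG$. Each $C_i$ is the translate by $Z_i$ of a $\cG$-measurable set.

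Changing one $Z_i$ changes $F'$ by at most $C'h/n$, and there are $\epsilon Jn/h$ steps. The bounded differences inequality \cite{McD} gives
\begin{equation}\label{eq:McD}
\E[e^{-nF'}\mid\cG]\le\exp\big(-n\,\E[F'\mid\cG]+C'hn\big).
\end{equation}
Define
\[
q_i(x)=\P(x\in C_i\mid\cG),\qquad\rho_j=\frac1{\kappa\epsilon}\sum_{\text{steps $i$ in }I_{j,1}}q_i .
\]
Given $\cG$, the sets $C_i$ are independent. So the conditional probability that $x$ is covered during $I_{j,k}$ is at least
\[
1-e^{-\kappa\epsilon(\rho_j(x)+\dots+\rho_{j+k-1}(x))}\ge\frac1k\sum_{l=j}^{j+k-1}\big(1-e^{-\kappa k\epsilon\rho_l(x)}\big),
\]
where we used concavity. Each slot with index $L\le l<J-L$ lies in exactly $k$ of the intervals $I_{j,k}$. Hence
\begin{equation}\label{eq:cond}
\E[F'\mid\cG]\ge\epsilon b\sum_{l=L}^{J-L-1}\int_\T G(\rho_l).
\end{equation}

\emph{Step 2: linearization.} Each $\rho_l$ is the convolution of a periodized Gaussian density with a positive measure of mass at most $2$. So it lies in a compact subset of $C(\T)$ that does not depend on $n$.

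Fix $\delta>0$ and take a finite net of this set. To each $\bar\rho$ in the net associate $f=G'(\bar\rho)$ and $c_f=\int_\T(G(\bar\rho)-\bar\rho f)$. If the net is fine enough, we obtain a finite family $\mathcal F$ of continuous functions $0\le f\le G'(0)$ such that
\begin{equation}\label{eq:lin}
\int_\T G(\rho_l)\ge\min_{f\in\mathcal F}\Big\{\int_\T f\rho_l+c_f\Big\}-\delta.
\end{equation}
By concavity of $G$ we also have
\begin{equation}\label{eq:tangent}
\int_\T f\rho+c_f\ge\int_\T G(\rho)\qquad\text{for all } f\in\mathcal F\text{ and all }\rho\ge0 .
\end{equation}
Note that $\int fq_i=\E[\int_{C_i}f\mid\cG]$. So \eqref{eq:McD}--\eqref{eq:lin} and the conditional Jensen inequality give
\begin{equation}\label{eq:sum}
\E e^{-nF}\le e^{C'(h+\delta)n}\sum_{(f_l)}\E\prod_{l=L}^{J-L-1}\exp\Big(-\epsilon nb\,c_{f_l}-\frac{bn}\kappa\sum_{\text{steps $i$ in }I_{l,1}}\int_{C_i}f_l\Big).
\end{equation}
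The outer sum runs over all choices of $f_l\in\mathcal F$, and its number of terms does not depend on $n$.

\emph{Step 3: the Feynman--Kac formula.} Fix $f\in\mathcal F$. By \eqref{eq:KSW}, the sausage of a time interval of fixed length $s$ has volume $(1+o(1))\kappa s/n$ in probability. Apply this to the first core and to the pieces of a fine partition of it. It follows that the total overlap between the sausages of the pieces is $o(1/n)$. The probability that the core's sausage has diameter at least $A$ is at most $C'h^2+o(1)$. Since $f$ is uniformly continuous, we conclude that
\[
\frac n\kappa\int_{C_0}f\ge\int_0^hf(X(s))\,ds-3h^2G'(0)
\]
outside an event of probability $C'h^2+o(1)$, uniformly in the starting point.

Let $\Lambda_f$ be the lowest eigenvalue of $-\frac12\Delta+bf$ on $\T$, and $\psi$ a positive eigenfunction. Then $0\le\Lambda_f\le bG'(0)$. Also $\max\psi\le C'\min\psi$, by the Feynman--Kac formula at time $1$ and the two-sided bounds on the heat kernel of $\T$. Thus for large $n$ and every $x$,
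\begin{align*}
\E_x\Big[e^{-\frac{bn}\kappa\int_{C_0}f}\,\psi(X(h))\Big]
&\le e^{3h^2bG'(0)}e^{-h\Lambda_f}\psi(x)+C'h^2\max\psi\\
&\le e^{-h\Lambda_f+C'h^2}\psi(x).
\end{align*}
Iterate this over the steps of each slot and insert the result in \eqref{eq:sum}. We get
\begin{equation}\label{eq:FK}
\limsup_{n\to\infty}\frac1n\log\E e^{-nF}\le-\epsilon(J-2L)\min_{f\in\mathcal F}(\Lambda_f+bc_f)+C'(h+\delta).
\end{equation}
By the Rayleigh principle and \eqref{eq:tangent},
\begin{equation}\label{eq:torus}
\Lambda_f+bc_f\ge\inf\Big\{\tfrac12\|\nabla\phi\|_2^2+b\int_\T G(\phi^2):\ \phi\in H^1(\T),\ \|\phi\|_2=1\Big\}.
\end{equation}

\emph{Step 4: from $\T$ to $\R^d$.} We use the standard localization formula. Take a smooth $\chi$ supported in an open cube of side $A$, with $\|\chi\|_2=1$ and $\|\nabla\chi\|_2^2\le2CA^{-2}$. For $\phi$ as in \eqref{eq:torus} and $y\in\T$, put $\phi_y=\chi(\cdot-y)\phi$ and $a_y=\|\phi_y\|_2^2$. Each $\phi_y$ may also be regarded as a function on $\R^d$. We have
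\[
\int_\T a_y\,dy=1,\qquad\int_\T\phi_y^2\,dy=\phi^2,\qquad\int_\T\|\nabla\phi_y\|_2^2\,dy=\|\nabla\phi\|_2^2+\|\nabla\chi\|_2^2 .
\]
Jensen's inequality gives $\int_\T a_yG(\phi_y^2/a_y)\,dy\le G(\phi^2)$ pointwise. Use $\phi_y/\sqrt{a_y}$ as a test function in \eqref{eq:G} and average with respect to $a_y\,dy$. This shows that the infimum in \eqref{eq:torus} is at least $\cE_G(b)-CA^{-2}$. Letting $\delta$ and $h$ tend to $0$ in \eqref{eq:FK} finishes the proof.
\end{proof}

\section{Concluding Remarks and Questions}\label{sec:end}

\begin{enumerate}
\item At the two transition points we have found the order of $-\log S(t)$, but not the leading constant. At $\gamma=2/d$ we expect the first line of \eqref{eq:goal} to hold with the capacity of a ball replaced by the scattering length of a potential proportional to $\phi^{2\gamma}$, optimized over $\phi$. Is this so? What is the constant at $\gamma=2/(d+2)$?

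\item In cases (ii) and (iii), the strategies that give our lower bounds on $S(t)$ spread the particle over a region whose size at time $s$ is of order $s^{(1-\gamma)/D}$. Does the conditioned particle follow them? In case (ii), is its occupied region close to a slowly growing ball?

\item We took Gaussian jumps in order to quote Theorem~\ref{thm:PS} directly. Drewitz, Sousi and Sun \cite{DSS} extended that theorem to other jump laws. What is the phase diagram when the jumps, as well as the waits, have heavy tails?
\end{enumerate}

\end{document}
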